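\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\moeb}{\mathrm{Moeb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{All star-cumulants of free unitary Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit formula for every joint free cumulant of $u_t$ and $u_t^*$, where $u_t$ is a free unitary Brownian motion. The formula is a sum over plane trees and has no cancellations. It tells exactly which monomials in $t$ and $e^{-t/2}$ occur in a given cumulant, and hence gives the exact rate of decay as $t\to\infty$. We also write every joint cumulant of the process, at arbitrary times, as an explicit sign multiplied by a sum of positive integrals. Finally, for $q$ free from $u_t$, we find the complete expansion of the star-cumulants of $u_tq$ around their $R$-diagonal limit.
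\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $(u_t)_{t\geq 0}$ is a free unitary Brownian motion \cite{B1997} in a tracial $*$-probability space $(\cA,\varphi)$. Thus the $u_t$ are unitaries with $u_0=1$; for $s<t$ the increment $u_s^*u_t$ is $*$-free from $\{u_{s'}\mid s'\leq s\}$ and is distributed like $u_{t-s}$; and the $S$-transforms are
\begin{equation}\label{eq:S}
S_{u_t}(z)=S_{u_t^*}(z)=e^{t/2}e^{tz}.
\end{equation}
For $a\in\cA$ and a string $\omega\in\{1,*\}^n$ we abbreviate
\[
\kappa_\omega(a):=\kappa_n\bigl(a^{\omega(1)},\ldots,a^{\omega(n)}\bigr),
\]
where $\kappa_n$ is the $n$-th free cumulant functional. When all the letters of $\omega$ are equal one has (see \cite[Proposition 7.2]{L2008})
\begin{equation}\label{eq:pure}
\kappa_\omega(u_t)=e^{-nt/2}\,\frac{(-nt)^{n-1}}{n!}.
\end{equation}

The study of the other strings was begun by Demni, Guay-Paquet and Nica \cite{DGN2015}. They observed that $\kappa_\omega(u_t)=Z_\omega(t,e^{-t/2})$ for a unique polynomial
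\[
Z_\omega(x,y)=\sum_{0\leq j\leq n/2}Z_\omega^{(n-2j)}(x)\,y^{n-2j}\in\bQ[x,y].
\]
Suppose that $\omega$, read around a circle, changes letter $2r$ times. They proved that $Z_\omega^{(n-2j)}=0$ for $j>r$ \cite[Theorem 3.8]{DGN2015}, and they found the coefficients of $y^0$ and $y^1$ \cite[Proposition 6.2 and Theorem 6.3]{DGN2015}. They also computed $Z_\omega$ when $r=1$, and described the generating function for the alternating strings, $n=2r$. Later Demni \cite{De2016} derived an explicit expression for the alternating cumulants of even length, and a recursion for those of odd length. As is pointed out in \cite{De2016}, only these few families were known explicitly. We are not aware of any later treatment of general strings.

Our main result determines $Z_\omega$ for all $\omega$. Let $D(\omega)$ be the set of the $r$ positions where a $*$ is cyclically followed by a $1$. For $J\subseteq D(\omega)$, let $\omega/J$ be obtained by replacing each of the corresponding pairs $(*,1)$ by a single new letter $\circ$. Take a plane rooted tree $T$ with $n-|J|$ vertices, and write the letters of $\omega/J$ on its vertices in depth-first order. For a vertex $v$ carrying $1$ or $*$, go through the children of $v$ starting from the last one, and let $k(v)$ count how many of them in a row carry the same letter as $v$. For a vertex carrying $\circ$, put $k(v)=0$. Then (Theorem \ref{thm:main})
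\begin{equation}\label{eq:main}
Z_\omega(x,y)=\sum_{J\subseteq D(\omega)}(-1)^{n-1-|J|}\,y^{n-2|J|}\;\sum_{T}\;\prod_{v\in T}\frac{x^{k(v)}}{k(v)!}.
\end{equation}
All the terms that contribute to a given monomial have the same sign. The vanishing theorem of \cite{DGN2015}, together with its converse, is visible in (\ref{eq:main}), and so are the coefficients of $y^0$ and $y^1$.

Section 2 fixes notation, and the rest of the paper goes as follows.

$\bullet$ Section 3 proves a version of (\ref{eq:main}) for a general unitary. It rests on replacing $u$ and $u^*$ by three elements which annihilate each other.

$\bullet$ Section 4 specializes to $u_t$ and lists exactly the monomials of $Z_\omega$. If $r\geq1$, then $x^dy^{n-2j}$ occurs if and only if
\[
0\leq j\leq r\quad\text{and}\quad 0\leq d\leq n-2j-1-\max(r-j,\,r^-),
\]
with the proviso that the upper bound on $d$ is $0$ when $n=2j$. Here $2r^-$ is the number of changes of letter that remain after every run of $\omega$ is shortened by one letter.

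$\bullet$ Section 5 allows each entry of the cumulant to have its own time. We obtain an integral formula which implies that
\[
(-1)^{n-r-1}\,\kappa_n\bigl(u_{t_1}^{\omega(1)},\ldots,u_{t_n}^{\omega(n)}\bigr)>0
\quad\text{for all } t_1,\ldots,t_n>0 .
\]
For equal times it represents $\kappa_\omega(u_t)$ through the Laplace transform of an explicit positive function on $(0,r)$. The case $r=1$ of this representation is \cite[Proposition 4.3]{DGN2015}.

$\bullet$ Section 6 is about large $t$. We find the first non-vanishing term of every $\kappa_\omega(u_t)$. We then expand $\kappa_\omega(u_tq)$ to all orders, for $q$ free from $u_t$; the order $e^{-t/2}$ is the infinitesimal determining sequence of \cite[Proposition 6.7]{DGN2015}.

Several ingredients come from earlier work. The splitting identity in Lemma \ref{lem:split} is the calculation behind \cite[Lemma 3.4]{DGN2015}. The expansion of free cumulants over plane trees, weighted by the coefficients of $1/S$, is found in Popa \cite{P2008}, building on Dykema \cite{Dy2007}; Proposition \ref{prop:trees} finds the weights for elements that annihilate each other. For Brownian motion on $U(N)$, Dahlqvist \cite{Da2017} reduces mixed moments of entries to non-mixed ones by a sum over partial matchings, and Theorem \ref{thm:contract} is in a similar spirit. The method of Section 5 is a counterpart for free cumulants of the differential systems for moments used in \cite{B1997,L2008,BGL2011}.

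\section{Background and notation}

Our reference for the combinatorics of free probability is \cite{NS2006}.

\begin{notation}\label{not:NC}
We write $NC(n)$ for the lattice of non-crossing partitions of $\{1,\ldots,n\}$, $0_n$ and $1_n$ for its least and greatest elements, $\Kr$ for the Kreweras complement, and $|\pi|$ for the number of blocks of $\pi$. With $C_k=\frac{1}{k+1}\binom{2k}{k}$, the M\"obius function satisfies
\[
\moeb(\pi,1_n)=\prod_{W\in\Kr(\pi)}(-1)^{|W|-1}C_{|W|-1}.
\]
This number is non-zero and has sign $(-1)^{|\pi|-1}$. The restriction of a tuple $b$ to a set $V$ of positions is denoted by $b|V$.
\end{notation}

\begin{remark}\label{rem:facts}
We will use the following facts about a tracial noncommutative probability space $(\cA,\varphi)$. None of them needs positivity of $\varphi$.

$1^o$ Free cumulants are defined by
\begin{equation}\label{eq:mc}
\kappa_n(b_1,\ldots,b_n)=\sum_{\pi\in NC(n)}\moeb(\pi,1_n)\prod_{V\in\pi}\varphi\Bigl(\prod_{i\in V}b_i\Bigr),
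\end{equation}
the inner products being taken in increasing order. They are invariant under cyclic permutations of the entries. A cumulant of length at least $2$ vanishes if one entry is a scalar, or if it mixes entries from free subalgebras.

$2^o$ (Krawczyk and Speicher \cite{KS2000}; \cite[Lecture 11]{NS2006}.) Suppose that each entry of a cumulant is written as a product, and list all the factors in order as $b=(b_1,\ldots,b_N)$. Then the cumulant equals
\[
\sum_\tau\ \prod_{V\in\tau}\kappa_{|V|}(b|V),
\]
summed over the \emph{connecting} partitions $\tau\in NC(N)$. Here $\tau$ is connecting if no proper non-empty set of factors is both a union of blocks of $\tau$ and a union of entries.

$3^o$ (\cite[Lecture 14]{NS2006}.) If $\{b_1,\ldots,b_n\}$ is free from the entries of $g=(g_1,\ldots,g_n)$, then
\begin{equation}\label{eq:alt}
\varphi(b_1g_1\cdots b_ng_n)=\sum_{\pi\in NC(n)}\ \prod_{V\in\pi}\varphi\Bigl(\prod_{i\in V}b_i\Bigr)\prod_{W\in\Kr(\pi)}\kappa_{|W|}(g|W).
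\end{equation}

$4^o$ (\cite[Lecture 16]{NS2006}.) Let $M$ and $R$ be the series in non-commuting variables $z_i$, without constant term, whose coefficients are the joint moments and the joint cumulants of a finite family of elements. Then $M=R\bigl((w_i)_i\bigr)$, where $w_i=z_i(1+M)$.

$5^o$ If $\varphi(b)\neq0$, the $S$-transform of $b$ is defined by the requirement that $\frac{z}{1+z}S_b(z)$ be the compositional inverse of $\sum_{k\geq1}\varphi(b^k)z^k$.
\end{remark}

\begin{lemma}\label{lem:split}
In a tracial space one has, for $n\geq2$,
\begin{multline*}
\kappa_{n-1}(b_nb_1,b_2,\ldots,b_{n-1})\\
=\kappa_n(b_1,\ldots,b_n)+\sum_{m=1}^{n-1}\kappa_m(b_1,\ldots,b_m)\,\kappa_{n-m}(b_{m+1},\ldots,b_n).
\end{multline*}
\end{lemma}

\begin{proof}
Apply Remark \ref{rem:facts}.2 to the factors $b_n,b_1,\ldots,b_{n-1}$. A partition is connecting exactly when each of its blocks contains $b_n$ or $b_1$. So it has one block, or else it consists of $\{b_1,\ldots,b_m\}$ and its complement for some $1\leq m\leq n-1$. Cyclic invariance puts the entries in the stated order.
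\end{proof}

\begin{notation}\label{not:strings}
Strings are read cyclically, so that $\omega(n+1)=\omega(1)$. A \emph{run} is a maximal cyclic interval of equal letters. A string is \emph{pure} if it is $(1,\ldots,1)$ or $(*,\ldots,*)$. For $\omega\in\{1,*\}^n$ we put
\[
D(\omega):=\{i\mid \omega(i)=*,\ \omega(i+1)=1\},\qquad r(\omega):=|D(\omega)|,
\]
and we let $r$ be $0$ on the empty string. The switch-number of \cite{DGN2015} is $2r(\omega)$. Erasing letters from a string never increases $r$.
\end{notation}

\begin{remark}
By \cite[Lemma 1]{B1997}, for $k\geq1$ one has
\begin{equation}\label{eq:Q}
\begin{gathered}
\varphi(u_t^k)=\varphi(u_t^{-k})=e^{-kt/2}Q_k(t),\\
Q_k(x)=\sum_{j=0}^{k-1}\frac{(-x)^j}{j!}\,k^{j-1}\binom{k}{j+1}.
\end{gathered}
\end{equation}
Note that $Q_1=1$, and that $Q_k$ has leading term $(-kx)^{k-1}/k!$.
\end{remark}

\section{The star-cumulants of a general unitary}

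In this section $u$ is any unitary in a $*$-probability space $(\cA,\varphi)$. We only work in the commutative algebra generated by $u$ and $u^*$, so we may take $\varphi$ to be a trace.

\begin{definition}\label{def:contract}
$1^o$ A \emph{coloured string} is a non-empty string over $\{1,*,\circ\}$. For $\omega\in\{1,*\}^n$ and $J\subseteq D(\omega)$, we define the coloured string $\omega/J$ as follows: for each $i\in J$, the letter in position $i$ is changed into $\circ$, and the letter in position $i+1$ is erased. Thus $\omega/J$ has length $n-|J|$, and $n-2|J|$ of its letters are different from $\circ$.

$2^o$ For a coloured string $\eta$ of length $N$, let $NC[\eta]$ be the set of those $\pi\in NC(N)$ such that every block $V$ is a singleton or has $\eta|V$ pure.
\end{definition}

\begin{definition}\label{def:B}
Consider the commutative algebra
\[
\cB:=\bC[e_1,e_*,e_\circ]\,\big/\,(e_1e_*,\ e_1e_\circ,\ e_*e_\circ,\ e_\circ^2).
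\]
It has a basis formed by $1$, $e_\circ$ and the positive powers of $e_1$ and $e_*$. We define a linear functional $\psi$ on $\cB$ by
\[
\psi(1)=\psi(e_\circ)=1,\qquad \psi(e_1^k)=\varphi(u^k),\qquad \psi(e_*^k)=\varphi(u^{-k}).
\]
For a coloured string $\eta$ of length $N$ we put
\[
\lambda_\eta:=\kappa_N(e_{\eta(1)},\ldots,e_{\eta(N)}),
\]
a free cumulant in the tracial space $(\cB,\psi)$.
\end{definition}

The number $\lambda_\eta$ is invariant under cyclic permutations of $\eta$. Formula (\ref{eq:mc}) gives
\begin{equation}\label{eq:lammoeb}
\lambda_\eta=\sum_{\pi\in NC[\eta]}\moeb(\pi,1_N)\prod_{V\in\pi}\psi\bigl(e_{\eta(\min V)}^{|V|}\bigr).
\end{equation}
If $N\geq2$ and $e_{\eta(N)}e_{\eta(1)}=0$, then Lemma \ref{lem:split} gives
\begin{equation}\label{eq:lamrec}
\lambda_\eta=-\sum_{m=1}^{N-1}\lambda_{(\eta(1),\ldots,\eta(m))}\,\lambda_{(\eta(m+1),\ldots,\eta(N))}.
\end{equation}

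\begin{theorem}\label{thm:contract}
For every unitary $u$ and every $\omega\in\{1,*\}^n$,
\begin{equation}\label{eq:contract}
\kappa_\omega(u)=\sum_{J\subseteq D(\omega)}\lambda_{\omega/J}.
\end{equation}
\end{theorem}

\begin{proof}
Call the right-hand side $f(\omega)$. If $\omega$ is pure then $D(\omega)=\emptyset$, and the two sides agree because $e_1,e_*$ have the same individual moments as $u,u^*$. Suppose that $\omega$ is not pure. Both sides are invariant under cyclic permutations, so we may assume that
\[
\omega(1)=*,\qquad \omega(n)=1 .
\]
For $n=2$ we get
\[
f(\omega)=\lambda_{(\circ)}+\lambda_{(*,1)}=1-\varphi(u^*)\varphi(u)=\kappa_\omega(u).
\]

Let $n\geq3$, and assume the result for shorter strings. For $1\leq m\leq n-1$ put $\omega'_m=(\omega(1),\ldots,\omega(m))$ and $\omega''_m=(\omega(m+1),\ldots,\omega(n))$. Since $uu^*=1$, Lemma \ref{lem:split} yields
\[
\kappa_\omega(u)=-\sum_{m=1}^{n-1}\kappa_{\omega'_m}(u)\,\kappa_{\omega''_m}(u).
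\]
It suffices to prove the same identity for $f$.

The string $\omega'_m$ begins with $*$, and $\omega''_m$ ends with $1$. Hence closing up either of them into a circle does not create a pair $(*,1)$. Also $n\notin D(\omega)$. It follows that
\begin{equation}\label{eq:Dsplit}
D(\omega)\setminus\{m\}=D(\omega'_m)\sqcup\bigl(m+D(\omega''_m)\bigr).
\end{equation}
Now fix $J\subseteq D(\omega)$. The string $\omega/J$ has length at least $n/2>1$. It begins with $*$ or $\circ$, and ends with $1$ or $\circ$. So (\ref{eq:lamrec}) applies to it. The places where it can be broken correspond to the numbers $m\in\{1,\ldots,n-1\}\setminus J$. The two pieces are then $\omega'_m/J'$ and $\omega''_m/J''$, where $J=J'\sqcup(m+J'')$ as in (\ref{eq:Dsplit}). Summing over $J$ and exchanging the sums, we obtain
\[
f(\omega)=-\sum_{m=1}^{n-1}\ \sum_{J'\subseteq D(\omega'_m)}\ \sum_{J''\subseteq D(\omega''_m)}\lambda_{\omega'_m/J'}\,\lambda_{\omega''_m/J''}
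=-\sum_{m=1}^{n-1}f(\omega'_m)f(\omega''_m),
\]
as required.
\end{proof}

We next compute $\lambda_\eta$ in terms of $S$-transforms.

\begin{notation}\label{not:trees}
Let $\cT(N)$ be the set of plane rooted trees with $N$ vertices; it has $C_{N-1}$ elements. We number the vertices $1,\ldots,N$ in depth-first order: first the root, then the subtree of its first child, then the subtree of its second child, and so on. Given a coloured string $\eta$ of length $N$, we say that the vertex $v$ has colour $\eta(v)$.

Let $d(v)$ be the number of children of $v$. If $\eta(v)\neq\circ$, let $k(v)$ be the largest $k\leq d(v)$ such that the last $k$ children of $v$ all have colour $\eta(v)$. If $\eta(v)=\circ$, let $k(v)=0$.
\end{notation}

\begin{proposition}\label{prop:trees}
Suppose that $\varphi(u)\neq0$. Write
\[
1/S_u(z)=\sum_{k\geq0}\theta_{1,k}z^k,\qquad 1/S_{u^*}(z)=\sum_{k\geq0}\theta_{*,k}z^k,
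\]
and put $\theta_{\circ,0}=1$. For every coloured string $\eta$ of length $N$,
\begin{equation}\label{eq:trees}
\lambda_\eta=\sum_{T\in\cT(N)}\ \prod_{v\in T}(-1)^{d(v)-k(v)}\,\theta_{\eta(v),k(v)}.
\end{equation}
\end{proposition}

\begin{proof}
We use Remark \ref{rem:facts}.4 for $e_1,e_*,e_\circ$. Because of the relations in $\cB$, their moment series is
\[
M=X_1+X_*+X_\circ,\qquad X_i:=\sum_{k\geq1}\psi(e_i^k)z_i^k.
\]
Put $w_i=z_i(1+M)$, and write $w_\eta=w_{\eta(1)}\cdots w_{\eta(N)}$. Then
\begin{equation}\label{eq:MR}
M=\sum_\eta\lambda_\eta w_\eta .
\end{equation}

Let $i\in\{1,*\}$. The series $z_i$ and $X_i$ commute, so the definition of the $S$-transform says that $X_i=z_i(1+X_i)\sum_k\theta_{i,k}X_i^k$. We substitute $z_i=w_i(1+M)^{-1}$ and use the identity
\[
(1+M)^{-1}(1+X_i)=1-(1+M)^{-1}\sum_{j\neq i}X_j .
\]
This gives
\begin{equation}\label{eq:Xi}
X_i=w_i\Bigl(1+\sum_{p\geq0}\sum_{j\neq i}(-M)^p(-X_j)\Bigr)\sum_{k\geq0}\theta_{i,k}X_i^k,\qquad i\in\{1,*\}.
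\end{equation}
For the third colour we have $X_\circ=z_\circ$, that is,
\begin{equation}\label{eq:Xo}
X_\circ=w_\circ\sum_{p\geq0}(-M)^p .
\end{equation}

Expand these right-hand sides as combinations of words $w_iX_{j_1}\cdots X_{j_d}$. In (\ref{eq:Xi}) each word arises exactly once, with $k$ equal to the number of consecutive letters $i$ at the end of $(j_1,\ldots,j_d)$; its coefficient is $(-1)^{d-k}\theta_{i,k}$. In (\ref{eq:Xo}) the coefficient is $(-1)^d$. In both cases we get the factor which (\ref{eq:trees}) assigns to a vertex of colour $i$ whose children have colours $j_1,\ldots,j_d$.

Let $g_\eta$ denote the right-hand side of (\ref{eq:trees}). By decomposing a tree at its root, we see that the three series $\sum_{\eta(1)=i}g_\eta w_\eta$ satisfy the same equations as the $X_i$. These equations determine their solution degree by degree, since the $w_i$ have no constant term. Hence $M=\sum_\eta g_\eta w_\eta$. Finally, $w_\eta$ equals $z_{\eta(1)}\cdots z_{\eta(N)}$ plus terms of higher degree. So comparison with (\ref{eq:MR}) gives $g_\eta=\lambda_\eta$, by induction on the length.
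\end{proof}

\section{The polynomials $Z_\omega$, for every $\omega$}

\begin{notation}
For a coloured string $\eta$ of length $N$ we put
\[
P_\eta(x):=\sum_{T\in\cT(N)}\ \prod_{v\in T}\frac{x^{k(v)}}{k(v)!}.
\]
We denote by $\bar\eta$ the string obtained by erasing all the letters $\circ$ from $\eta$.
\end{notation}

\begin{theorem}\label{thm:main}
For every $n\geq1$, $\omega\in\{1,*\}^n$ and $t\geq0$,
\[
\kappa_\omega(u_t)=\sum_{J\subseteq D(\omega)}(-1)^{n-1-|J|}\,e^{-(n-2|J|)t/2}\,P_{\omega/J}(t).
\]
Equivalently, for $0\leq j\leq n/2$,
\begin{equation}\label{eq:Zj}
Z_\omega^{(n-2j)}=(-1)^{n-1-j}\sum_{J\subseteq D(\omega),\ |J|=j}P_{\omega/J}.
\end{equation}
\end{theorem}

\begin{proof}
Take $u=u_t$ in Section 3. By (\ref{eq:S}) we have $\theta_{1,k}=\theta_{*,k}=e^{-t/2}(-t)^k/k!$. In (\ref{eq:trees}), a vertex of colour $1$ or $*$ thus contributes $(-1)^{d(v)}e^{-t/2}t^{k(v)}/k(v)!$, and a vertex of colour $\circ$ contributes $(-1)^{d(v)}$. Since $\sum_vd(v)=N-1$, we get
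\begin{equation}\label{eq:lamP}
\lambda_\eta=(-1)^{N-1}e^{-mt/2}P_\eta(t),
\end{equation}
where $m$ is the length of $\bar\eta$. Substitute this in (\ref{eq:contract}).
\end{proof}

\begin{example}
Let $\omega=(1,1,*,*)$, so that $D(\omega)=\{4\}$. We describe a tree in $\cT(4)$ by listing the parents of the vertices $2,3,4$. The five trees contribute to $P_\omega$ as follows:
\[
\begin{array}{c|ccccc}
T&(1,1,1)&(1,1,3)&(1,2,1)&(1,2,2)&(1,2,3)\\ \hline
\text{weight}&1&x&1&x&x^2
\end{array}
\]
Both trees in $\cT(3)$ have weight $1$ for $\omega/\{4\}=(1,*,\circ)$. Hence $Z_\omega=-(x^2+2x+2)y^4+2y^2$, in agreement with \cite[Example 3.2]{DGN2015}.
\end{example}

We now determine which monomials occur in $Z_\omega$.

\begin{lemma}\label{lem:degree}
Let $\eta$ be a coloured string of length $N$, and let $m$ be the length of $\bar\eta$. Put $\delta(\eta)=m-1-r(\bar\eta)$ if $m\geq1$, and $\delta(\eta)=0$ if $m=0$.

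$1^o$ The partitions in $NC[\eta]$ with the fewest blocks have $N-\delta(\eta)$ blocks.

$2^o$ The polynomial $P_\eta$ has degree $\delta(\eta)$ and leading coefficient
\begin{equation}\label{eq:lead}
c(\eta):=\sum_{\substack{\pi\in NC[\eta]\\ |\pi|=N-\delta(\eta)}}|\moeb(\pi,1_N)|\prod_{V\in\pi}\frac{|V|^{|V|-1}}{|V|!}.
\end{equation}

$3^o$ If $\eta$ is not pure, or if $N=1$, then the coefficients of $x^0,\ldots,x^{\delta(\eta)}$ in $P_\eta$ are all strictly positive.
\end{lemma}

\begin{proof}
$1^o$ The letters $\circ$ must be singletons, which settles the case $m=0$. For $m\geq1$ we have to show that the least number of blocks of a partition in $NC[\bar\eta]$ is $r(\bar\eta)+1$. This value is attained by taking one block for all the $1$'s (if there are any) and one block for each run of $*$'s. For the lower bound we use induction on the number of blocks. If there is one block, then $r(\bar\eta)=0$. Otherwise some block is an interval of equal letters, and erasing it lowers $r$ by at most $1$.

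$2^o$ By (\ref{eq:lammoeb}), (\ref{eq:Q}) and (\ref{eq:lamP}),
\begin{equation}\label{eq:PQ}
P_\eta(x)=(-1)^{N-1}\sum_{\pi\in NC[\eta]}\moeb(\pi,1_N)\prod_{V\in\pi}Q_{|V|}(x).
\end{equation}
The term indexed by $\pi$ has degree $N-|\pi|$. Its leading coefficient has sign $(-1)^{N-1}(-1)^{|\pi|-1}(-1)^{N-|\pi|}=+1$. So $2^o$ follows from $1^o$.

$3^o$ We use induction on $N$. For $N=1$ we have $P_\eta=1$. Let $N\geq2$. By (\ref{eq:lamP}), $P_\eta$ is invariant under cyclic permutations of $\eta$. Since $\eta$ is not pure, we may thus assume that $e_{\eta(N)}e_{\eta(1)}=0$. Then (\ref{eq:lamrec}) becomes
\[
P_\eta=\sum_{p=1}^{N-1}P_{(\eta(1),\ldots,\eta(p))}\,P_{(\eta(p+1),\ldots,\eta(N))}.
\]
All these polynomials have non-negative coefficients. Hence $P_\eta$ dominates $P_{\eta'}$ coefficientwise, when $\eta'$ is obtained by erasing either the first or the last letter of $\eta$. If $N\geq3$, these two strings overlap and so cannot both be pure. Thus, for every $N\geq2$, the induction hypothesis applies to one of them, say $\eta'$. Erasing a letter lowers $m$ by at most $1$ and does not increase $r$, so $\delta(\eta')\geq\delta(\eta)-1$. This takes care of all degrees below $\delta(\eta)$, and $2^o$ covers the top degree.
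\end{proof}

\begin{notation}
For $\omega\in\{1,*\}^n$ and $J\subseteq D(\omega)$, write $\omega\setminus J$ for $\overline{\omega/J}$. This is $\omega$ with the pairs $(*,1)$ indexed by $J$ erased. We put
\[
r^-(\omega):=r\bigl(\omega\setminus D(\omega)\bigr).
\]
If $\omega$ is not pure, then $\omega\setminus D(\omega)$ is obtained by shortening every run of $\omega$ by one letter.
\end{notation}

\begin{lemma}\label{lem:min}
Let $r=r(\omega)$ and $r^-=r^-(\omega)$. For $0\leq j\leq r$,
\[
\min_{J\subseteq D(\omega),\ |J|=j}r(\omega\setminus J)=\max(r-j,\,r^-).
\]
\end{lemma}

\begin{proof}
Write $D=D(\omega)$. The $r-j$ pairs indexed by $D\setminus J$ survive in $\omega\setminus J$, and $\omega\setminus D$ is obtained from $\omega\setminus J$ by erasing letters. This proves ``$\geq$''.

For the opposite inequality, consider one of the $r^-$ cyclically adjacent pairs $(*,1)$ of $\omega\setminus D$, and let $p$ be the position in $\omega$ of its letter $*$. Since $p\notin D$, we have $\omega(p+1)=*$. The latter letter has been erased, so $p+1\in D$. Let $J_0$ be what remains of $D$ after these $r^-$ elements $p+1$ are removed. Then $\omega\setminus J_0$ is obtained, up to a cyclic permutation, by replacing every pair $(*,1)$ of $\omega\setminus D$ with $(*,*,1,1)$. Therefore
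\[
|J_0|=r-r^-,\qquad r(\omega\setminus J_0)=r^- .
\]
If $j\geq r-r^-$, we choose $J\supseteq J_0$ and get $r(\omega\setminus J)\leq r^-$. If $j<r-r^-$, we choose $J\subseteq J_0$. Erasing an adjacent pair $(*,1)$ lowers $r$ by at most $1$, so in this case
\[
r(\omega\setminus J)\leq r^-+|J_0\setminus J|=r-j. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:support}
Let $\omega\in\{1,*\}^n$ have $r=r(\omega)\geq1$, and let $r^-=r^-(\omega)$. Then $Z_\omega^{(n-2j)}\neq0$ if and only if $j\leq r$. For $0\leq j\leq r$, the degree of $Z_\omega^{(n-2j)}$ is
\begin{equation}\label{eq:dj}
d_j=\begin{cases}n-2j-1-\max(r-j,\,r^-),&\text{if }n>2j,\\ 0,&\text{if }n=2j,\end{cases}
\end{equation}
and its coefficients in degrees $0,1,\ldots,d_j$ are all non-zero, with sign $(-1)^{n-1-j}$.
\end{theorem}

\begin{proof}
The sum in (\ref{eq:Zj}) is empty exactly when $j>r$. None of the strings $\omega/J$ is pure. By Lemma \ref{lem:degree}, for $j\leq r$ the sum has strictly positive coefficients in all degrees from $0$ to $\max_{|J|=j}\delta(\omega/J)$, and has no other terms. By Lemma \ref{lem:min}, this maximum is $d_j$.
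\end{proof}

\section{Signs, and cumulants at several times}

The terms in Theorem \ref{thm:main} alternate in sign with $|J|$, so the sign of the number $\kappa_\omega(u_t)$ is not apparent there. In this section we prove a second formula, in which it is apparent, and which allows different times in different entries. We fix $n\geq2$, a string $\omega\in\{1,*\}^n$ and times $t_1,\ldots,t_n\geq0$, and we put $r=r(\omega)$. Subsets of $\{1,\ldots,n\}$ carry the induced cyclic order.

\begin{definition}\label{def:history}
$1^o$ A \emph{cut} of $V\subseteq\{1,\ldots,n\}$ is a two-element subset $\{i,j\}\subseteq V$ of one of the following three kinds. Each cut divides $V$ into two cyclic intervals $V'$ and $V''$.
\begin{itemize}
\item[(a)] $\omega(i)=\omega(j)=1$. The two intervals end at $i$ and at $j$.
\item[(b)] $\omega(i)=\omega(j)=*$. The two intervals begin at $i$ and at $j$.
\item[(c)] $\omega(i)\neq\omega(j)$ and $V=\{i,j\}$. The two intervals are singletons. Such a cut is called \emph{mixed}.
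\end{itemize}

$2^o$ A \emph{history} is a sequence $\gamma=(\{i_1,j_1\},\ldots,\{i_{n-1},j_{n-1}\})$ which leads from $1_n$ to $0_n$, each term being a cut of one block of the partition produced by the preceding terms. We denote the set of histories by $\cH(\omega)$. For $\gamma\in\cH(\omega)$ we put
\begin{align*}
E(\gamma)&:=\{k\mid \text{the $k$-th cut of $\gamma$ is mixed}\},\\
\Delta(\gamma)&:=\{s_1>\cdots>s_{n-1}>0\mid s_k<\min(t_{i_k},t_{j_k})\text{ for all }k\}.
\end{align*}
\end{definition}

\begin{remark}\label{rem:additive}
Every set with at least two elements has a cut, so $\cH(\omega)\neq\emptyset$. A cut of kind (a) destroys and creates only adjacent pairs whose first letter is $1$. A cut of kind (b) destroys and creates only adjacent pairs whose second letter is $*$. In both cases the pairs $(*,1)$ are unaffected, so
\begin{equation}\label{eq:additive}
r(\omega|V)=r(\omega|V')+r(\omega|V'').
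\end{equation}
A mixed cut removes exactly one pair $(*,1)$. Hence $|E(\gamma)|=r$ for every history $\gamma$.
\end{remark}

\begin{notation}
Let $v_t=e^{t/2}u_t$. For $s\geq0$ and non-empty $V\subseteq\{1,\ldots,n\}$ we put
\[
x_i(s):=v_{\min(s,t_i)}^{\omega(i)},\qquad K_V(s):=\kappa_{|V|}\bigl((x_i(s))_{i\in V}\bigr).
\]
The index $i$ is \emph{active} at time $s$ if $s<t_i$, and a cut is active if both its elements are.
\end{notation}

The functions $K_V$ are continuous, by the Cauchy--Schwarz inequality and the identity $\|u_t-u_s\|_2^2=2-2e^{-|t-s|/2}$. We have $K_V\equiv1$ for $|V|=1$, and $K_V(0)=0$ for $|V|\geq2$.

\begin{lemma}\label{lem:ode}
For $s\notin\{t_1,\ldots,t_n\}$,
\begin{equation}\label{eq:ode}
\frac{d}{ds}K_V(s)=\sum_{\text{\rm active cuts of }V}\varepsilon(s)\,K_{V'}(s)\,K_{V''}(s),
\end{equation}
where $\varepsilon(s)=e^s$ for a mixed cut and $\varepsilon(s)=-1$ for any other cut.
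\end{lemma}

\begin{proof}
Let $h>0$ be so small that no $t_i$ lies in $[s,s+h]$. Put $b=e^{h/2}u_s^*u_{s+h}-1$. This element is distributed like $v_h-1$, and it is $*$-free from the $x_i(s)$. We have $\kappa_1(b)=\kappa_1(b^*)=0$ and
\begin{gather*}
\kappa_2(b,b)=\kappa_2(b^*,b^*)=-h,\\
\kappa_2(b,b^*)=\kappa_2(b^*,b)=e^h-1 .
\end{gather*}
We claim that every $*$-cumulant of $b$ of length $p\geq3$ is $O(h^2)$. It equals the corresponding cumulant of $v_h$, so for pure strings this follows from (\ref{eq:pure}). For any other string, rotate it so that its first and last letters differ, and apply Lemma \ref{lem:split}, whose left-hand side then vanishes. For $p=3$ the result is $-(e^h-1-h)$. For $p\geq4$, each product in the sum has a factor of length at least $3$ or two factors of length $2$. The claim follows by induction.

Write $x_i=x_i(s)$. If $i$ is active, then $x_i(s+h)$ equals $x_i+x_ib$ or $x_i+b^*x_i$, according as $\omega(i)$ is $1$ or $*$. If $i$ is not active, then $x_i(s+h)=x_i$. We expand $K_V(s+h)$ by multilinearity, and then by Remark \ref{rem:facts}.2. By freeness, the factors $b$ and $b^*$ form blocks of their own. By the estimates above, only two kinds of terms remain modulo $O(h^2)$. One is $K_V(s)$. In the others, exactly two active entries $i,j\in V$ carry a factor $b$ or $b^*$, and these two factors form a block.

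Fix such $i,j$. The block just mentioned separates $V$ into two cyclic intervals, and every other block lies within one of them. The partition is connecting exactly when each of these other blocks contains $x_i$ or $x_j$.

If $\omega(i)=\omega(j)$, the two intervals are the sets $V',V''$ of the cut $\{i,j\}$. Each contains exactly one of $i,j$, so each must be a single block. The contribution is $-hK_{V'}(s)K_{V''}(s)$.

If $\omega(i)=1$ and $\omega(j)=*$, one of the intervals consists of the elements strictly after $i$ and strictly before $j$. It contains neither $i$ nor $j$, so it must be empty. Thus $j$ is the cyclic successor of $i$ in $V$. The sum over the remaining blocks is the one in Lemma \ref{lem:split}, and the contribution is
\[
(e^h-1)\,\kappa_{|V|-1}(x_ix_j,\ldots).
\]
Since $x_ix_j=v_sv_s^*=e^s$ is a scalar, this is $(e^h-1)e^s$ if $|V|=2$, and $0$ otherwise.

We have proved (\ref{eq:ode}) for the right derivative. Between consecutive $t_i$'s, both $K_V$ and the right-hand side of (\ref{eq:ode}) are continuous, so the two-sided derivative exists and is the same.
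\end{proof}

For an alternating string and equal times, (\ref{eq:ode}) reduces to the recursion of \cite[Theorem 5.1]{DGN2015}. In general it can be integrated as follows.

\begin{theorem}\label{thm:multi}
For all $n\geq2$, $\omega\in\{1,*\}^n$ and $t_1,\ldots,t_n\geq0$,
\begin{multline}\label{eq:multi}
\kappa_n\bigl(u_{t_1}^{\omega(1)},\ldots,u_{t_n}^{\omega(n)}\bigr)=(-1)^{n-r-1}\,e^{-(t_1+\cdots+t_n)/2}\\
\times\sum_{\gamma\in\cH(\omega)}\int_{\Delta(\gamma)}\exp\Bigl(\sum_{k\in E(\gamma)}s_k\Bigr)\,ds_1\cdots ds_{n-1}.
\end{multline}
In particular, when all the $t_i$ are positive, this cumulant is non-zero and has sign $(-1)^{n-r-1}$.
\end{theorem}

\begin{proof}
For $\pi\in NC(n)$ put $K_\pi=\prod_{V\in\pi}K_V$. Then $K_{0_n}\equiv1$, and $K_\pi(0)=0$ for $\pi\neq0_n$. Lemma \ref{lem:ode} and the product rule give
\[
K_\pi(s)=\int_0^s\sum\varepsilon(s')\,K_{\pi'}(s')\,ds',\qquad \pi\neq0_n.
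\]
Here the sum runs over the cuts of blocks of $\pi$ which are active at time $s'$, and $\pi'$ is the partition produced by the cut. Start from $\pi=1_n$ and $s=\max_it_i$, and apply this identity $n-1$ times. The result is a sum over histories $\gamma$, and the domain of integration for $\gamma$ is $\Delta(\gamma)$. By Remark \ref{rem:additive}, every history has exactly $n-1-r$ cuts that are not mixed, which gives the sign. Rescaling from $v_{t_i}$ to $u_{t_i}$ yields (\ref{eq:multi}). If all the $t_i$ are positive, then every $\Delta(\gamma)$ is a non-empty open set.
\end{proof}

In the next statement, $(s)_+^p$ means $s^p$ for $s>0$ and $0$ for $s\leq0$.

\begin{corollary}\label{cor:laplace}
Let $r=r(\omega)\geq1$. Let $p_{j,d}$ be the coefficient of $x^d$ in $\sum_{|J|=j}P_{\omega/J}$, and put
\[
\rho_\omega(s):=\sum_{j=0}^r(-1)^{r-j}\sum_{d=0}^{d_j}p_{j,d}\,\frac{(s-r+j)_+^{\,n-2-d}}{(n-2-d)!},
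\]
with $d_j$ as in (\ref{eq:dj}). Then $\rho_\omega$ is strictly positive almost everywhere on $(0,r)$, it vanishes on $(r,\infty)$, and
\begin{equation}\label{eq:laplace}
\kappa_\omega(u_t)=(-1)^{n-r-1}\,t^{n-1}e^{-(n-2r)t/2}\int_0^re^{-ts}\rho_\omega(s)\,ds .
\end{equation}
In particular, $\kappa_\omega(u_t)$ vanishes at $t=0$ to order exactly $n-1$.
\end{corollary}

\begin{proof}
Take all the $t_i$ equal to $t>0$ in (\ref{eq:multi}), and substitute $s_k=t(1-\sigma_k)$. Each $\Delta(\gamma)$ becomes the simplex $0<\sigma_1<\cdots<\sigma_{n-1}<1$. The linear form $\sum_{k\in E(\gamma)}\sigma_k$ maps this simplex onto $(0,r)$. It therefore sends Lebesgue measure to a measure with a density that is positive on $(0,r)$ and zero elsewhere. Summing over $\gamma$, we obtain (\ref{eq:laplace}) with some such density $\rho$ in place of $\rho_\omega$.

Comparison with Theorem \ref{thm:main} gives
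\[
\int_0^\infty e^{-ts}\rho(s)\,ds=\sum_{j=0}^r(-1)^{r-j}\sum_{d=0}^{d_j}p_{j,d}\,t^{d+1-n}e^{-(r-j)t}.
\]
Since $d_j\leq n-2$, the right-hand side is the Laplace transform of $\rho_\omega$. Hence $\rho=\rho_\omega$ almost everywhere. On $(r,\infty)$ the function $\rho_\omega$ is a polynomial, so it vanishes identically there.
\end{proof}

\begin{example}
For $\omega=(1,*,1,*)$ one has $Z_\omega=-(2x+3)y^4+4y^2-1$. Hence $\rho_\omega(s)$ is $s^2/2$ on $(0,1)$ and $(2-s)(3s-2)/2$ on $(1,2)$. Its integral is $2/3$. This agrees with the fact that there are four histories, each carrying a simplex of volume $1/6$.
\end{example}

\section{Behaviour for large $t$}

A string with $n=2r$ is alternating of even length, and its cumulant has a non-zero limit as $t\to\infty$. For every other string we can now name the first non-vanishing term.

\begin{corollary}\label{cor:asymp}
Let $\omega\in\{1,*\}^n$, with $r=r(\omega)$, $r^-=r^-(\omega)$ and $n>2r$. Then
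\[
\kappa_\omega(u_t)\sim(-1)^{n-r-1}\,c\bigl(\omega/D(\omega)\bigr)\;t^{\,n-2r-1-r^-}\,e^{-(n-2r)t/2}\qquad(t\to\infty),
\]
where the constant $c(\omega/D(\omega))>0$ is given by (\ref{eq:lead}).
\end{corollary}

\begin{proof}
The term $J=D(\omega)$ dominates in Theorem \ref{thm:main}. Its degree and leading coefficient are given by Lemma \ref{lem:degree}.2.
\end{proof}

\begin{example}
If a coloured string $\eta$ of length $N$ has at most one letter $1$ and at most one letter $*$, then all the $k(v)$ vanish and $P_\eta=C_{N-1}$. So (\ref{eq:Zj}) gives $Z_\omega^{(n-2r)}=(-1)^{k-1}C_{k-1}$, both for $n=2k$, $r=k$ and for $n=2k-1$, $r=k-1$. This recovers \cite[Proposition 6.2 and Theorem 6.3]{DGN2015}.

The next order is found just as easily. Let $n=2k$. If $r=k$, then $Z_\omega^{(2)}=(-1)^kkC_k$, and if $r<k-1$, then $Z_\omega^{(2)}=0$. If $r=k-1$, the string $\omega/D(\omega)$ has length $k+1$ and has exactly two letters other than $\circ$. When these letters differ we get $Z_\omega^{(2)}=(-1)^kC_k$. When they are equal and their positions differ by $p$, the sum (\ref{eq:PQ}) has two terms, and we get
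\[
Z_\omega^{(2)}(x)=(-1)^k\bigl(C_k+(x-1)\,C_{p-1}C_{k-p}\bigr).
\]
\end{example}

We finish with the products $u_tq$, whose limits in $*$-distribution are $R$-diagonal. The element $q$ is not assumed to be self-adjoint. The first step is to extend Theorem \ref{thm:contract}.

\begin{proposition}\label{prop:uq}
Let $u$ be a unitary and let $q$ be $*$-free from $u$, in a tracial $*$-probability space. Form the free product of $(\cB,\psi)$ from Definition \ref{def:B} with the algebra generated by $q$ and $q^*$. In this tracial space put
\[
a_1=e_1q,\qquad a_*=q^*e_*,\qquad a_\circ=q^*e_\circ q,
\]
and let $\Lambda_\eta:=\kappa_N(a_{\eta(1)},\ldots,a_{\eta(N)})$ for a coloured string $\eta$ of length $N$. Then
\[
\kappa_\omega(uq)=\sum_{J\subseteq D(\omega)}\Lambda_{\omega/J}.
\]
\end{proposition}

\begin{proof}
By cyclic invariance we may assume that $n\notin D(\omega)$. The entries of $\kappa_\omega(uq)$ are products $uq$ or $q^*u^*$. By Remark \ref{rem:facts}.2 and freeness, this cumulant is a sum over the connecting partitions $\tau\in NC(2n)$ in which every block consists only of factors $u,u^*$ or only of factors $q,q^*$.

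Let $V$ be a block of the first type. Suppose that in $V$ the factor $u^*$ of the $i$-th entry is cyclically followed by the factor $u$ of the $j$-th entry. This $u^*$ is the last factor of its entry, and this $u$ is the first factor of its entry. So the factors lying strictly between them form a union of entries. They also form a union of blocks, since $\tau$ is non-crossing. As $\tau$ is connecting, there are no such factors; thus $i\in D(\omega)$ and $j=i+1$. It follows that the adjacent pairs $(u^*,u)$ of $V$ correspond exactly to those $i\in D(\omega)$ for which $V$ contains the unitary factors of both the entries $i$ and $i+1$.

Apply Theorem \ref{thm:contract} to every block of the first type. We obtain a sum over pairs $(\tau,J)$, where $J\subseteq D(\omega)$ and, for each $i\in J$, the neighbouring factors $u^*,u$ of the entries $i,i+1$ lie in one block of $\tau$.

Now fix $J$. Fuse each of these pairs of factors into one factor $e_\circ$, and rename the remaining $u,u^*$ as $e_1,e_*$. This turns the list of factors into that of $\Lambda_{\omega/J}$. It gives a bijection from the partitions $\tau$ allowed for $J$ to the connecting non-crossing partitions of the new list in which no block mixes the $e_i$ with $q,q^*$. The bijection preserves the products of cumulants. By Remark \ref{rem:facts}.2 again, the sum over $\tau$ equals $\Lambda_{\omega/J}$.
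\end{proof}

\begin{notation}
For a coloured string $\eta$ of length $N$, define $g_\eta=(g_1,\ldots,g_N)$ by the following table, where $\eta(N+1)=\eta(1)$:
\[
\begin{array}{c|cc}
g_i&\eta(i+1)=1&\eta(i+1)\neq1\\ \hline
\eta(i)=*&1&q^*\\
\eta(i)\neq*&q&qq^*
\end{array}
\]
We then define the polynomial
\[
G_\eta(x):=\sum_{\pi\in NC[\eta]}\ \prod_{V\in\pi}Q_{|V|}(x)\prod_{W\in\Kr(\pi)}\kappa_{|W|}(g_\eta|W).
\]
\end{notation}

\begin{theorem}\label{thm:uq}
Let $q$ be $*$-free from $u_t$. For every $\omega\in\{1,*\}^n$, with $r=r(\omega)$, one has
\[
\kappa_\omega(u_tq)=\sum_{j=0}^{r}Z_{\omega,q}^{(n-2j)}(t)\,e^{-(n-2j)t/2},
\]
where
\begin{equation}\label{eq:Zq}
Z_{\omega,q}^{(n-2j)}=\sum_{\substack{J\subseteq D(\omega)\\ |J|=j}}\ \sum_{\sigma\in NC(n-j)}\moeb(\sigma,1_{n-j})\prod_{B\in\sigma}G_{(\omega/J)|B}.
\end{equation}
The degree of this polynomial is at most the number $d_j$ in (\ref{eq:dj}), and equality holds for $q=1$. In particular, if $n>2r$, then
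\[
\kappa_\omega(u_tq)=O\bigl(t^{\,n-2r-1-r^-(\omega)}\,e^{-(n-2r)t/2}\bigr)\qquad(t\to\infty).
\]
\end{theorem}

\begin{proof}
Take $u=u_t$ in Proposition \ref{prop:uq}, and let $\eta$ be a coloured string of length $N$. By traciality, $a_{\eta(1)}\cdots a_{\eta(N)}$ has the same expectation as $e_{\eta(1)}g_1\cdots e_{\eta(N)}g_N$. By (\ref{eq:alt}) and (\ref{eq:Q}), this expectation is $e^{-mt/2}G_\eta(t)$, where $m$ is the length of $\bar\eta$. Applying this to all substrings of $\eta$ and using (\ref{eq:mc}), we get
\[
\Lambda_\eta=e^{-mt/2}\sum_{\sigma\in NC(N)}\moeb(\sigma,1_N)\prod_{B\in\sigma}G_{\eta|B}(t).
\]
Together with Proposition \ref{prop:uq}, this proves the expansion.

Next, $\prod_{B\in\sigma}G_{\eta|B}$ is a linear combination of products $\prod_{V\in\pi}Q_{|V|}$ with $\pi\in NC[\eta]$ and $\pi\leq\sigma$. Such a product has degree $N-|\pi|$, which is at most $\delta(\eta)$ by Lemma \ref{lem:degree}.1. Lemma \ref{lem:min} now gives the bound $d_j$. Equality for $q=1$ is Theorem \ref{thm:support} if $r\geq1$, and is (\ref{eq:pure}) if $r=0$.
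\end{proof}

\begin{remark}
Let $q=q^*$. If $\eta$ has at most one letter other than $\circ$, then $NC[\eta]=\{0_N\}$ and $G_\eta=\kappa_N(g_\eta)$. For $n=2k$ and $r=k$, the term $j=r$ of (\ref{eq:Zq}) is thus
\[
\sum_{\sigma\in NC(k)}\moeb(\sigma,1_k)\prod_{B\in\sigma}\kappa_{|B|}(q^2,\ldots,q^2).
\]
As $k$ varies, this is the determining sequence of the $R$-diagonal limit. For $n=2k-1$ and $r=k-1$, the term $j=r$ is
\[
\sum_{\sigma\in NC(k)}\moeb(\sigma,1_k)\prod_{B\in\sigma}\kappa_{|B|}\bigl((q^2,\ldots,q^2,q)|B\bigr),
\]
which gives the infinitesimal determining sequence of \cite[Proposition 6.7]{DGN2015}. These are the orders $1$ and $e^{-t/2}$ of the expansion, and Theorem \ref{thm:uq} supplies all the others.
\end{remark}

\end{document}
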